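\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\lab}{\mathrm{label}}

\title{Compression of Tries without Top Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bille, Gawrychowski, G{\o}rtz, Landau, and Weimann [ISAAC 2019] proved that a comparison-based pointer machine can store strings of total length $n$ over an alphabet of size $\sigma$ in $O(n/\log_\sigma n)$ space and answer a prefix query of length $m$ in $O(\min(m\log\sigma, m+\log n))$ time. Their proof builds on top tree compression and random access to grammar-compressed strings. We give a short proof of the same theorem from first principles. The data structure is a single ternary search tree whose labels are linked lists with shared tails. A query walks down the tree once, keeps a constant number of pointers, and does no arithmetic. We also shorten the proof of their matching lower bound on the query time.
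\end{abstract}

\section{Introduction}
A \emph{string dictionary} for a set $S$ of strings answers \emph{prefix queries}: does some string of $S$ begin with a given pattern $P$? Let $n$ be the total length of the strings, $\sigma$ the alphabet size, and $m$ the length of $P$. The strings occupy $n\log\sigma$ bits, so the natural space bound to aim for is $O(n/\log_\sigma n)$ words. The usual way to reach it is to pack many characters into each word. Bille, Gawrychowski, G{\o}rtz, Landau, and Weimann~\cite{BGGLW} showed that it can also be reached with pointers and character comparisons, and with optimal query time. In this paper we show that their theorem needs only median splitting and a count of short strings.

\subsection{Computational Models}
We work in the model of~\cite{BGGLW}. On a \emph{pointer machine}, memory consists of \emph{records} with a constant number of fields each, and a record can be reached only by following pointers. Space is the number of records. Each of our fields holds one character, one pointer, or nil. A dictionary is \emph{comparison-based} if its queries inspect the characters of $P$ only through tests $P[i]\le c$ against a character $c$. We store the alphabet predecessor (if any) beside each stored character $c$, so that two such tests distinguish $P[i]<c$, $P[i]=c$, and $P[i]>c$. The stronger \emph{word RAM}, which offers arrays and bit operations, is not used in our proofs.

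\subsection{Previous work}
A trie~\cite{Fredkin} with biased search trees~\cite{BST} at its nodes has query time $O(\min(m\log\sigma,m+\log n))$, but uses $O(n)$ space. For $k$ strings, a ternary search tree with median pivots gives time $O(m+\log k)$ more directly; see Bentley and Saxe~\cite{BentleySaxe} and Bentley and Sedgewick~\cite{BentleySedgewick}. Path compression~\cite{Morrison} reduces a trie to $O(k)$ nodes, but its labels must still be stored. On a word RAM they can be packed, for a total of $O(k+n/\log_\sigma n)$ words, as in the packed compact tries of Takagi et al.~\cite{TISA}.

The first $o(n)$ space bound on a pointer machine is that of Bille et al.~\cite{BGGLW}. They represent the trie by its top DAG and invoke the size bound of Dudek and Gawrychowski~\cite{DG}. They then give one search algorithm for each of the two time bounds. These use data structures for spine extraction, path extraction, and weighted level ancestors, and an extension of the grammar random access structure of~\cite{BLRSSW}. Other tools for traversing and accessing grammars are available~\cite{LMR,GJL,Ganardi}, but we are not aware of an earlier proof of the theorem that avoids compressed trees and grammars.

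\subsection{Our results}
We give a new proof of the main theorem of~\cite{BGGLW}.

\begin{theorem}[Bille et al.~\cite{BGGLW}]\label{thm:main}
Every set $S$ of strings of total length $n$ over an alphabet of size $\sigma$ has a deterministic, comparison-based string dictionary on a pointer machine with $O(n/\log_\sigma n)$ space and $O(\min(m\log\sigma,m+\log n))$ query time.
\end{theorem}

The proof invokes no outside result and holds for every $\sigma\ge2$. The construction of~\cite{BGGLW} has a further property, beyond the statement of Theorem~\ref{thm:main}, that we do not claim for ours: its space is linear in the size of the top DAG, which can be much smaller on repetitive inputs.

For completeness, we also prove the companion lower bound. It is independent of the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Bille et al.~\cite{BGGLW}]\label{thm:lower}
Let $n\ge3$, $1\le m\le n$, and $\sigma\ge2$. For some set $S$ of strings of total length $n$ over an alphabet of size $\sigma$, deciding whether a pattern of length $m$ is in $S$ takes $\Omega(\min(m\log\sigma,m+\log n))$ comparisons in the worst case.
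\end{theorem}

\subsection{Techniques}
Bille et al.\ compress the trie first and then have to search inside the compressed object. We build the search tree first and observe that its shape needs no compression. The tree has $O(k)$ nodes, and $k=O(n/\log_\sigma n)$ because few distinct strings are short. Two tasks remain.
\begin{itemize}
\item To get both time bounds from one tree, we alternate between two pivot rules. One halves the number of strings, and the other halves the number of possible next characters.
\item To store the labels without packing, we cut them into blocks of about $\frac12\log_\sigma n$ characters. There are only $O(\sqrt n)$ strings shorter than a full block, so all blocks can share one collection of linked lists.
\end{itemize}
The ingredients are classical, and our contribution is to show that they suffice. The tree is a ternary search tree~\cite{BentleySaxe,BentleySedgewick} with path compression~\cite{Morrison}. Interleaving two search rules to get the better of their bounds is a standard device; see, e.g.,~\cite{SS}. Counting short and long strings separately goes back at least to Lempel and Ziv~\cite{LZ}. The shared lists are a Four Russians table~\cite{ADKF} stored by hash consing~\cite{Goto}, although no hashing is needed. Buchsbaum et al.~\cite{BGKRTW} similarly replace table lookup on a pointer machine by grouping identical small instances.

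\subsection{Roadmap}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:index} defines the tree and proves the time bound. Section~\ref{sec:space} stores its labels and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n,\sigma\ge2$ and $\log$ means $\log_2$. The empty pattern is answered at once, so let $m\ge1$. A set of strings is \emph{prefix-free} if none of its members is a proper prefix of another. Deleting such a member from $S$ changes the answer to no prefix query. For Theorem~\ref{thm:main} we may therefore assume that $S$ is a prefix-free set of $k$ nonempty strings of total length at most $n$. In particular, $1\le k\le n$.

The \emph{median} of a list of $t$ characters is its $\lceil t/2\rceil$th entry in sorted order. At most $t/2$ entries are strictly smaller than the median, and at most $t/2$ are strictly larger.

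\section{A Ternary Index}\label{sec:index}
In this section we assume that each node label can be read from left to right in constant time per character. Section~\ref{sec:space} provides such a representation.

\subsection{Data Structure}
We build a tree $T$ recursively, starting with $X=S$ at depth $0$. Given a nonempty prefix-free set $X$, create a node $v$ and let $\lab(v)$ be the longest common prefix of the strings in $X$. The label may be empty. If $|X|=1$, then $v$ is a leaf.

Otherwise, delete $\lab(v)$ from the front of each string of $X$ and call the resulting set $Y_v$. Since $X$ is prefix-free, the strings of $Y_v$ are nonempty. Let $d_v$ be the number of distinct first characters in $Y_v$. By maximality of the label, $d_v\ge2$. The \emph{pivot} of $v$ is
\begin{itemize}
\item at even depth, the median of the $|Y_v|$ first characters in $Y_v$, listed with multiplicity;
\item at odd depth, the median of the $d_v$ distinct first characters in $Y_v$.
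\end{itemize}
Split $Y_v$ into a \emph{left}, \emph{middle}, and \emph{right part}, containing the strings whose first character is smaller than, equal to, and larger than the pivot, respectively. The strings keep their first characters. Each part is prefix-free, and we recurse on the nonempty parts to obtain the children of $v$.

A node stores only its pivot, three child pointers, and a pointer to its label. For instance, if $S=\{\texttt{bat},\texttt{cart},\texttt{cat},\texttt{dog}\}$, the root has an empty label, pivot \texttt{c}, and children labeled \texttt{bat}, \texttt{ca}, and \texttt{dog}. The node labeled \texttt{ca} has pivot \texttt{r}, a middle child \texttt{rt}, and a right child \texttt{t}.

\begin{lemma}\label{lem:size}
The tree $T$ has fewer than $2k$ nodes, and its labels have total length at most $n$.
\end{lemma}
\begin{proof}
At an internal node $v$ the middle part is nonempty, and so is another part because $d_v\ge2$. Hence the recursion terminates and every internal node has at least two children. There is one leaf for each string of $S$, so there are fewer than $2k$ nodes. The labels on the path from the root to a leaf spell the string of that leaf, and every node lies on such a path.
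\end{proof}

\subsection{Searching}
The search starts at the root. It maintains the unmatched suffix $Q$ of $P$, initially $Q=P$, which is nonempty whenever a node is entered. At a node $v$ we compare $\lab(v)$ with $Q$ from left to right until they differ or one of them ends.
\begin{description}
\item[Case 1: $Q$ is a prefix of $\lab(v)$.] Answer yes.
\item[Case 2: $\lab(v)$ is a proper prefix of $Q$ and $v$ is internal.] Remove $\lab(v)$ from the front of $Q$. Go to the left, middle, or right child according to whether the first character of $Q$ is now smaller than, equal to, or larger than the pivot. If that child does not exist, answer no.
\item[Case 3: Otherwise.] Answer no.
\end{description}

\begin{lemma}\label{lem:correct}
The search answers yes if and only if some string of $S$ begins with $P$.
\end{lemma}
\begin{proof}
We show by induction on $|X|$ that the search from the node $v$ built for $X$ decides whether some string of $X$ begins with $Q$. All strings of $X$ begin with $\lab(v)$, and at a leaf $X=\{\lab(v)\}$. This justifies Cases 1 and 3. In Case 2 the question becomes whether some string of $Y_v$ begins with the shortened $Q$. Such a string has the same first character as $Q$, so it lies in the part selected by the search.
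\end{proof}

\begin{lemma}\label{lem:time}
The search takes $O(\min(m\log\sigma,m+\log k))$ time.
\end{lemma}
\begin{proof}
Each character of $P$ is matched with a label character at most once, so the time is $O(m+h)$, where $h$ is the number of edges followed. Starting at the root, group these edges into consecutive pairs $u\to v\to w$, leaving at most one edge over. In each pair $u$ has even depth and $v$ has odd depth. Call the pair \emph{idle} if $v$ and $w$ both have empty labels. A node with a nonempty label either shortens $Q$ or ends the search, so at most $m$ pairs are not idle.

Consider an idle pair. Neither $v$ nor $w$ is a leaf or a middle child, since leaves have nonempty labels and the label of a middle child begins with its parent's pivot. As no characters are deleted at $v$ or $w$, the set $Y_v$ is the left or right part of $Y_u$, and $Y_w$ is the left or right part of $Y_v$. The two pivot rules give
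\[
|Y_w|\le |Y_v|\le |Y_u|/2
\qquad\text{and}\qquad
d_w\le d_v/2\le d_u/2 .
\]
The number of strings starts at $k$ and never increases along the path, so by the first inequality there are at most $\log k$ idle pairs. Since $2\le d_x\le\sigma$ at every internal node $x$, the second inequality shows that a run of consecutive idle pairs has length at most $\log\sigma$. There are at most $m+1$ maximal runs. Therefore
\[
h\le 1+2m+2\min\bigl((m+1)\log\sigma,\ \log k\bigr). \qedhere
\]
\end{proof}

\section{An $O(n/\log_\sigma n)$ Space Solution}\label{sec:space}
It remains to store the labels. Let $b=\lceil\frac12\log_\sigma n\rceil\ge1$, and call a string \emph{short} if its length is less than $b$. The number of short strings is
\[
1+\sigma+\dots+\sigma^{b-1}<2\sigma^{b-1}<2\sqrt n .
\]
At most $n/b$ strings of $S$ are not short, and hence
\begin{equation}\label{eq:k}
k<n/b+2\sqrt n .
\end{equation}

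We represent each short string once. The empty string is nil. A short string $cx$, where $c$ is a character, is a \emph{shared record} holding $c$ and a pointer to the representation of $x$.

Cut each label of $T$ into blocks of length $b$, the last of which may be shorter. An empty label has no blocks. Every block has the form $cx$ with $c$ a character and $x$ short. We store it as one \emph{block record} holding $c$, a pointer to the representation of $x$, and a pointer to the next block record of the label (or nil).

To read a label, keep a pointer to the current block record. Report its character, follow the shared records of $x$ with a second pointer and report their characters until nil is reached, and then move to the next block record. This takes constant time per character, as Section~\ref{sec:index} requires.

By Lemma~\ref{lem:size} there are fewer than $2k$ tree nodes and at most $\sum_v\lceil|\lab(v)|/b\rceil<n/b+2k$ block records. There are fewer than $2\sqrt n$ shared records. By~\eqref{eq:k}, the total number of records is less than
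\[
4k+n/b+2\sqrt n<5n/b+10\sqrt n=O(n/\log_\sigma n),
\]
where the last step uses $b\ge\frac12\log_\sigma n$ and $\log_\sigma n\le\log n=O(\sqrt n)$.

The structure can also be built within the model (the theorem places no bound on preprocessing). We find medians by sorting linked lists. We create only the shared records that are needed, processing each block from right to left and scanning the existing records for an identical one before adding a new one. Together with Lemmas~\ref{lem:correct} and~\ref{lem:time} and $k\le n$, this proves Theorem~\ref{thm:main}.

\section{Lower Bound}\label{sec:lower}
The parity argument in this section is due to Bille et al.~\cite{BGGLW}. We apply it to an arbitrary set of even strings, which removes their case distinction between $n\ge m\sigma^m$ and $n<m\sigma^m$. Let the alphabet be $\{0,\dots,\sigma-1\}$, and call a string \emph{even} or \emph{odd} according to the sum of its characters.

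\begin{lemma}\label{lem:parity}
Suppose $S$ has exactly $k\ge1$ strings of length $m$, all of them even. Then deciding membership in $S$ for patterns of length $m$ takes at least $\max(m,\log k)$ comparisons in the worst case.
\end{lemma}
\begin{proof}
View the algorithm as a binary decision tree, and let $P\in S$ have length $m$. The patterns that reach the same leaf as $P$ form a product of intervals $I_1\times\dots\times I_m$, and all of them are accepted. If some $I_j$ contained two characters, we could change $P[j]$ by one within $I_j$ and obtain an accepted odd string. So $P$ is the only pattern reaching its leaf. It follows that all $m$ positions of $P$ are compared, and that the tree has at least $k$ leaves.
\end{proof}

Among the strings of length $m$, the number of even ones minus the number of odd ones is $(\sum_{a=0}^{\sigma-1}(-1)^a)^m\ge0$. We can therefore put $r=\min(\lfloor n/m\rfloor,\lfloor\sigma^m/2\rfloor)\ge1$ even strings of length $m$ into $S$. If their total length is below $n$, we add one string of the missing length. Should that length be exactly $m$, we first discard one of the $r$ strings, so that it becomes $2m$. In this case $r\ge2$, since $r=1$ and $n=2m$ would force $\sigma^m\le3$ and thus $n=2$.

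Now $S$ has total length $n$, and Lemma~\ref{lem:parity} applies with $k\ge r/2\ge\min(n,\sigma^m)/(8m)$. Hence
\[
\min(m\log\sigma,\ m+\log n)\le m+\log\min(n,\sigma^m)\le m+\log k+\log m+3\le 6\max(m,\log k),
\]
and Theorem~\ref{thm:lower} follows.

\end{document}
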